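\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\PPAD}{\mathrm{PPAD}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\FD}{\mathrm{F}\Delta^p_k}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ri}{ri}

\title{The Exact Complexity of Nash Games\\ among Stackelberg Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

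\begin{abstract}
Carvalho, Dragotto, Feijoo, Lodi and Sankaranarayanan proved that deciding whether a Nash game among Stackelberg players (NASP) has a pure or a mixed equilibrium is $\Sigma^p_2$-hard. We show that both problems are $\Sigma^p_2$-complete, and that computing an exact mixed equilibrium of a bounded NASP is complete for $\PPAD^{\NP}$, the class PPAD with an NP oracle. We also locate where the hardness begins. Measured by the rank of the game, the three problems reach their full complexity at ranks $0$, $1$ and $2$, respectively. Below these thresholds they are complete for $\mathrm{P}^{\NP}$ or $\mathrm{FP}^{\NP}$. The classification extends to hierarchies of every fixed depth. The upper bounds allow any number of leaders. The lower bounds need only two leaders with one variable each, no coupling constraints, and coefficients in $\{-1,0,1\}$.
\end{abstract}

\section{Introduction}

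A regulator who sets a tax must anticipate both the firms under its authority and the other regulators. Carvalho, Dragotto, Feijoo, Lodi and Sankaranarayanan~\cite{NASP} model this situation as a \emph{Nash game among Stackelberg players} (NASP). Their main theorems state that it is $\Sigma^p_2$-hard to decide whether a NASP has a pure Nash equilibrium (PNE), and likewise a mixed one (MNE). These theorems give no upper bound. They also leave open how hard it is to compute an MNE when boundedness guarantees one, and which features of the game make it hard. We answer all three questions.

\paragraph{The Game.}
Several leaders move simultaneously. Each has its own followers, who react by playing a convex quadratic game. A leader together with its followers is a \emph{player}. Its cost is linear in its own variables, with coefficients that depend affinely on the other players' variables. We track two parameters. The \emph{depth} $k$ is the number of levels within a player, so that $k=2$ in~\cite{NASP}. The \emph{rank} measures how far the interaction is from zero-sum. For two players it is the rank of the sum of their bilinear cost terms. As in~\cite{NASP}, we call two players Latin and Greek.

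\begin{example}\label{ex:closure}
The Latin leader chooses $w\ge0$, and its follower maximizes $y$ subject to $y\le w$ and $y\le1$. The Greek leader chooses $t\ge0$. The Latin cost is $y+t(1-w)$ and the Greek cost is $-t(1-w)$, so the rank is $0$. There is no MNE. Indeed, the Latin problem is unbounded unless $\mathbb E\,t=0$. In that case $w=0$ is the only best response, and then the Greek problem is unbounded.

However, $(w,y)=(1,0)$ is the limit of $(1-\frac1j)(0,0)+\frac1j(j,1)$. Together with $t=0$, it is a PNE of the game played on the \emph{closed} convex hulls of the feasible sets. The enumeration algorithm of~\cite{NASP} solves this closed game. Its correctness theorem, as stated in the arXiv version, therefore needs an extra hypothesis such as boundedness. Our upper bounds account for this phenomenon, and one of our lower bounds exploits it.
\end{example}

\subsection*{Primary Contributions}

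Table~\ref{tab:main} summarizes our results.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Bound on the rank & PNE existence & MNE existence & MNE computation\\
\midrule
$0$ & $\Sigma^p_k$ & $\Delta^p_k$ & $\FD$\\
$1$ & $\Sigma^p_k$ & $\Sigma^p_k$ & $\FD$\\
$2$ or more, or none & $\Sigma^p_k$ & $\Sigma^p_k$ & $\PPAD^{\Sigma^p_{k-1}}$\\
\bottomrule
\end{tabular}
\caption{Each problem is complete for the class shown, for every fixed depth $k\ge2$. The last column concerns games with nonempty compact feasible sets.}
\label{tab:main}
\end{table}

\begin{enumerate}
\item We upgrade both hardness theorems of~\cite{NASP} to completeness, with no assumption of boundedness and no bound on the number of leaders or followers.
\item We determine the complexity of computing an exact MNE. At depth $2$ the problem is $\PPAD^{\NP}$-complete.
\item We find the exact rank at which each problem attains its full complexity, and we do so at every depth.
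\item We prove all lower bounds for very restricted games. The MNE reduction in~\cite{NASP} has rank $2$ and uses many leader variables, coupling constraints and large coefficients. Ours has rank $1$ and uses none of these.
\end{enumerate}

Section~\ref{sec:lit} reviews related work and Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:hard} states the theorems and proves the lower bounds. Section~\ref{sec:alg} proves the upper bounds, and Section~\ref{sec:end} concludes.

\section{Literature Review}\label{sec:lit}

\paragraph{Multilevel Programs.}
Jeroslow~\cite{Jeroslow} proved that $k$-level linear programming is $\Sigma^p_{k-1}$-hard. Basu, Ryan and Sankaranarayanan~\cite{Basu} characterized bilevel feasible sets as unions of polyhedra, and Buchheim~\cite{Buchheim} placed the bilevel problem in NP. Sugishita and Carvalho proved $\Sigma^p_{k-1}$-completeness for all $k$~\cite{SCdecision}, and $\FD$-completeness of computing the optimal value~\cite{SCprice}. They also showed that bilevel programs with one leader variable remain NP-complete~\cite{SCsingle}. All these results concern a single hierarchy. Our Lemma~\ref{lem:structure} adapts the structure theorem of~\cite{SCdecision}, our $\FD$-hardness is a variant of that in~\cite{SCprice}, and we borrow from~\cite{SCsingle} the device of reading bits from ternary digits.

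\paragraph{Complexity and Equilibria.}
Carvalho, Lodi and Pedroso~\cite{CLP} establish $\Sigma^p_2$-completeness of equilibrium existence for integer programming games. Their subset-sum reductions underlie those of~\cite{NASP}. Duguet et al.~\cite{Duguet} show that mixed-integer games with player-linear costs have a rational pure equilibrium whenever they have a pure equilibrium. Carminati et al.~\cite{Carminati} obtain $\Delta^p_2$-completeness for mixed equilibria of zero-sum games with imperfect recall.

Papadimitriou~\cite{Papadimitriou} introduced PPAD, for which bimatrix games are complete~\cite{CDT}. The rank of a bimatrix game is due to Kannan and Theobald~\cite{KT}. Adsul et al.~\cite{Adsul} solve rank-one games by bisection over parametrized zero-sum games, and Mehta~\cite{Mehta} proved PPAD-hardness at rank three. We know of no earlier completeness result for computing equilibria of NASPs, or for games among hierarchies of depth greater than two.

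\paragraph{Techniques.}
We use Mehta's simulation of max-circuits by linear programs~\cite{Mehta} and Krentel's encoding of oracle computations as maximization problems~\cite{Krentel}. Drawing paths in the plane to obtain hard fixed-point problems goes back to Hirsch, Papadimitriou and Vavasis~\cite{HPV} and Chen and Deng~\cite{ChenDeng}. We give a self-contained version that needs no crossing gadget. Our algorithms use facial reduction~\cite{BW}, the parametrization idea of~\cite{Adsul}, and rounding in the manner of Etessami and Yannakakis~\cite{EY}.

\section{Definitions and Background}\label{sec:def}

\subsection{NASPs}

Fix $k\ge2$. A player of \emph{depth} $k$ has a vector of variables $x=(x_1,\dots,x_k)$, with one block per level. The leader controls $x_1$. The block $x_k$ is divided among finitely many followers. Each follower minimizes a convex quadratic function of its own variables, whose linear term depends affinely on the remaining entries of $x$. Its constraints are linear, with right-hand sides affine in $x_1,\dots,x_{k-1}$.

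Let $E_k$ be the set of all $x$ at which every follower is optimal. Each level $l<k$ has a polyhedron $S_l$, and each level $1<l<k$ has an objective vector $g_l$. For $l=k-1,\dots,2$, set
\[
E_l=\bigl\{x\in E_{l+1}\cap S_l:\ g_l^\top x\le g_l^\top x'\text{ for all }x'\in E_{l+1}\cap S_l\text{ with }x'_{<l}=x_{<l}\bigr\}.
\]
The player's \emph{feasible set} is $E_2\cap S_1$. This is the usual optimistic convention.

\begin{definition}[NASP]
A NASP of depth $k$ has $n$ players of depth $k$ with rational data. Player $i$ chooses $x^i$ in its feasible set $\F^i$ to minimize $(c^i+C^ix^{-i})^\top x^i$. The game is \emph{compact} if every $\F^i$ is nonempty and compact.
\end{definition}

For $k=2$ this is the model of~\cite{NASP}. The sets $\F^i$ are then closed, so compact means nonempty and bounded.

Write $\F=\prod_i\F^i\subseteq\R^d$ and $K=\cl\conv\F$. Stack the vectors $c^i+C^ix^{-i}$ into $G(x)=c+Cx$, where $C$ has zero diagonal blocks.

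\begin{definition}[Rank]
The \emph{rank} of a NASP is the number of negative eigenvalues of $C+C^\top$, counted with multiplicity.
\end{definition}

For two players this equals the matrix rank of $C^1+(C^2)^\top$, as in~\cite{KT}. Since $C$ has trace zero, rank $0$ means $C+C^\top=0$.

\begin{definition}[Elementary NASP]
A NASP is \emph{elementary} if it has two players, all its coefficients lie in $\{-1,0,1\}$, and each player has the following form. Each level $l<k$ controls one scalar, whose only constraint is to lie in $[0,1]$; a leader may use $[0,\infty)$ instead. The last level is a single follower, whose problem is a linear program that always has a unique optimal solution.
\end{definition}

At depth $2$, elementary games are a subclass of the trivial NASPs of~\cite{NASP}, and the optimistic assumption plays no role in them.

\subsection{Equilibria}

A mixed strategy is a probability measure on $\F^i$ with finite first moment. An MNE is a profile of independent mixed strategies from which no player gains by deviating. A PNE is an MNE of point masses.

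Expected costs depend only on the means, and the possible means of a profile are exactly the points of $\conv\F=\prod_i\conv\F^i$. Hence a profile is an MNE if and only if its mean $x$ satisfies
\begin{equation}\label{eq:VI}
G(x)^\top(v-x)\ge0\qquad\text{for all }v\in\F,\text{ equivalently for all }v\in K.
\end{equation}
So a PNE exists if and only if \eqref{eq:VI} has a solution in $\F$, and an MNE exists if and only if it has a solution in $\conv\F$. Given a solution written as a convex combination of points of $\F$, the marginals of that combination form an MNE. In an MNE, each player puts all its mass on best responses. To \emph{compute} an MNE means to list finitely many rational pure strategies for each player, with rational probabilities.

\subsection{Complexity Classes}

Let $\Or$ be a $\Sigma^p_{k-1}$-complete language. Then $\Sigma^p_k=\NP^{\Or}$ and $\Delta^p_k=\mathrm P^{\Or}$. The class $\FD$ consists of the search problems solvable in polynomial time with oracle $\Or$.

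\begin{definition}[PPAD with an oracle]\label{def:ppad}
A search problem is in $\PPAD^{\Sigma^p_{k-1}}$ if each instance $I$ determines a digraph on $\{0,\dots,2^m-1\}$, with $m$ polynomial in $|I|$, such that the following hold. All in-degrees and out-degrees are at most one. Node $0$ has an outgoing arc and no incoming arc. The arcs at a node can be computed in $\FD$. From any \emph{end}, meaning a node other than $0$ with exactly one incident arc, a solution of $I$ can be computed in $\FD$.
\end{definition}

All our reductions are many-one, run in polynomial time, and use \emph{no} oracle. For search problems, this also applies to the map that recovers a solution.

\section{Hardness of Nash Equilibria}\label{sec:hard}

In the three theorems below, $k\ge2$ is fixed and the number of leaders is part of the input. Every hardness statement holds for elementary NASPs.

\begin{theorem}\label{thm:pne}
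Deciding whether a NASP of depth $k$ has a PNE is $\Sigma^p_k$-complete. It remains so for compact games of rank $0$.
\end{theorem}

\begin{theorem}\label{thm:mne}
Deciding whether a NASP of depth $k$ has an MNE is $\Sigma^p_k$-complete. It remains so for rank at most $1$. For rank $0$ it is $\Delta^p_k$-complete.
\end{theorem}

\begin{theorem}\label{thm:search}
Computing an MNE of a compact NASP of depth $k$ is $\PPAD^{\Sigma^p_{k-1}}$-complete. It remains so for rank at most $2$. For rank at most $1$, and for rank $0$, it is $\FD$-complete.
\end{theorem}

This section proves the lower bounds.

\subsection{Simulating Circuits}

Call a map $\Phi:\{0,1\}^m\to\Z^s$ \emph{admissible} if the value $\Phi(0)$ is given explicitly and $\Phi(\beta)=\Psi(\beta,\pi(\beta))$. Here $\Psi$ is a given Boolean circuit with outputs in binary, and $\pi(\beta)$ is the truth value of a given formula
\[
Q_2\beta_2\cdots Q_{k-1}\beta_{k-1}\ \chi(\beta,\beta_2,\dots,\beta_{k-1}),
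\]
where $Q_l\in\{\exists,\forall\}$ and $\chi$ is a circuit. For $k=2$, an admissible map is just a circuit.

\begin{lemma}\label{lem:sim}
From an admissible $\Phi$ one can build in polynomial time a player of the elementary form, with leader variable $w$ and with follower variables that include $\phi\in\R^s$ and $\nu,e\in\R$, such that:
\begin{enumerate}
\item Every $w\ge0$ extends to a feasible point, and at every such point
\[
\phi=\lambda\Phi(\beta)+(1-\lambda)\Phi(0),\qquad \nu=\max\{0,w-1\},\qquad e=1-\lambda+\min\{1,\nu\}.
\]
Here $\beta\in\{0,1\}^m$ and $\lambda\in[0,1]$ are polynomial-time computable functions of $w$.
\item Every $\beta$ arises from some $w\in[0,1]$ with $\lambda=1$.
\item If $w$ is restricted to $[0,1]$, the feasible set is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_l$ be the scalar of level $l<k$, with $w_1=w$.

\emph{Step 1: the follower evaluates piecewise-linear programs.}
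A program composed of minima, maxima and integer affine maps can be written as
\[
z_j=\max\{0,\ell_j(w_1,\dots,w_{k-1},z_1,\dots,z_{j-1})\},\qquad j=1,\dots,J,
\]
with outputs affine in the $z_j$. Each $\ell_j$ is affine, with integer coefficients bounded in absolute value by some integer $A\ge1$. Let the follower minimize $\sum_j(3A+3)^{J-j}z_j$ subject to $z_j\ge0$ and $z_j\ge\ell_j$.

Feasible points are parametrized by the slacks $\sigma_j=z_j-\max\{0,\ell_j\}\ge0$. Reset one positive slack $\sigma_j$ to zero and keep the others. Then $z_j$ falls by $\sigma_j$ and earlier variables do not move. By induction, $z_{j+t}$ moves by at most $(A+1)^t\sigma_j$. So the objective falls by at least
\[
(3A+3)^{J-j}\sigma_j\Bigl(1-\sum_{t\ge1}3^{-t}\Bigr)>0 .
\]
Thus the point with zero slacks is the unique optimum.

The follower's equations can define any further integer affine combination of its variables. A variable $u$ is doubled by the equations $u'=u$ and $u''=u+u'$. Binary expansion therefore reduces all coefficients, including those in objectives, to $\{-1,0,1\}$. The added variables are uniquely determined.

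\emph{Step 2: decoding.}
For each level $l<k$, the follower computes
\[
t_0=\min\{1,w_l\},\qquad b_j=\min\{1,\max\{0,3t_{j-1}-1\}\},\qquad t_j=3t_{j-1}-2b_j,
\]
with one index $j$ for each bit of $\beta_l$, where $\beta_1=\beta$. If $w_l=\sum_j2\epsilon_j3^{-j}$ with $\epsilon_j\in\{0,1\}$, then $b=\epsilon$. Put $u^l_j=2b_j-1\in[-1,1]$ and $\lambda_l=\min_j|u^l_j|$. Then $u^l$ can be any sign vector, and $1-\lambda_l$ is its $\ell_\infty$-distance to the nearest one. Let $\lambda=\lambda_1$, and let $\beta_j=1$ exactly when $u^1_j>0$.

The \emph{signed evaluation} of a circuit replaces NOT, AND and OR by negation, minimum and maximum. It is $1$-Lipschitz in the $\ell_\infty$-norm. If all inputs have absolute value at least $\lambda>0$, then so do all gates, and their signs give the Boolean values.

\emph{Step 3: quantifiers.}
The follower computes the signed evaluation $h$ of $\chi$ at $(u^1,\dots,u^{k-1})$. Level $l$, for $1<l<k$, maximizes $\pm h-2(1-\lambda_l)$, with the plus sign if $Q_l=\exists$. Let $h_l(u^1,\dots,u^l)$ be obtained from $h$ by maximizing (for $\exists$) or minimizing (for $\forall$) over sign vectors $u^{k-1},\dots,u^{l+1}$ in turn. It is $1$-Lipschitz.

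We claim that every choice of $w_1,\dots,w_l$ extends to a point of $E_{l+1}$, and that $h=h_l$ on $E_{l+1}$. This holds for $l=k-1$. Assume it for some $l\ge2$. Rounding $u^l$ to a sign vector changes $h_l$ by at most $1-\lambda_l$ and removes the penalty $2(1-\lambda_l)$. So the optimal choices of level $l$ exist, and they are exactly those with $\lambda_l=1$ and $h=h_{l-1}$. This proves the claim for $l-1$. These conditions are closed and the follower's response is continuous, which gives (iii).

On the feasible set, $h=h_1(u^1)$, which is the signed evaluation of an (exponentially large) circuit for $\pi$. If $\lambda>0$, it has absolute value at least $\lambda$ and its sign gives $\pi(\beta)$.

\emph{Step 4: outputs.}
Modify $\Psi$ so that it outputs the binary digits of the positive and negative parts of $\Phi(\beta)-\Phi(0)$. The follower evaluates it at $(u^1,h)$ and replaces each output $o$ by $\min\{\lambda,\max\{0,o\}\}$. The result is $\lambda$ times the correct digit, also when $\lambda=0$. An integer affine combination of these values gives $\phi$. The variables $\nu$ and $e$ are computed directly.
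\end{proof}

For every $g\in\R^s$, the lemma gives $g^\top\phi+e\ge\min_\beta g^\top\Phi(\beta)+e$. Hence
\begin{equation}\label{eq:BR}
\text{a feasible point minimizes }g^\top\phi+e\iff e=0\text{ and }\beta\text{ minimizes }g^\top\Phi(\beta).
\end{equation}
We say that a player \emph{picks $\beta$ with features $\Phi(\beta)$} when it is built by Lemma~\ref{lem:sim}, with $w\in[0,1]$, and $e$ is added to its cost. By~\eqref{eq:BR}, its best responses are those of a player who chooses $\beta$ directly.

Each cost below is a signed sum of own variables and of products of an own variable with an opponent's variable, so its coefficients lie in $\{-1,0,1\}$. We drop terms that a player does not control. A player who merely chooses $t\ge0$ is given dummy lower levels.

\begin{lemma}\label{lem:oracle}
Let $f(I,p)$ be computable in polynomial time with oracle $\Or$, where $p$ is a string of length polynomial in $|I|$. From $I$ one can build in polynomial time an integer $q$ and an admissible map $(p,\beta)\mapsto(\kappa,\mathrm{out})$ with $0\le\kappa\le2^q$ and the following property. The part $\mathrm{out}$ is computable in polynomial time, and for each $p$, every $\beta$ that maximizes $\kappa$ has $\mathrm{out}=f(I,p)$.
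\end{lemma}

\begin{proof}
We may assume that the machine is clocked and asks exactly $q$ queries. A positive answer has a witness that is checked by a $\Pi^p_{k-2}$ predicate. Let $\beta$ list claimed answers $a\in\{0,1\}^q$ and $q$ witnesses. Let $\mathrm{out}$ be the output of the run with answers $a$. Let $\pi$ state that each claimed positive answer has a valid witness; this needs $k-2$ quantifier blocks. Set $\kappa=1+\sum_ja_j2^{q-j}$ if $\pi$ holds, and $\kappa=0$ otherwise.

The true answers satisfy $\pi$ with suitable witnesses. Any other $a$ that satisfies $\pi$ first differs from them by a $0$ in place of a $1$, so it has a smaller $\kappa$. Finally, $\pi$ holds trivially at $\beta=0$, so the value at $(0,0)$ can be computed.
\end{proof}

\subsection{Existence of Equilibria}

We reduce from the following $\Sigma^p_k$-complete problem~\cite{Wrathall}. The input is a formula $\psi(s,u)$ with $k-2$ quantifier blocks, where $s$ and $u$ are nonempty bit strings. Call $s$ \emph{good} if $\psi(s,u)=0$ for all $u$. The question is whether a good $s$ exists. We identify $s$ with an integer.

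\begin{proof}[Proof of Theorem~\ref{thm:pne}: hardness]
The Latin player picks $s$, with features $(s,s^2)$. The Greek player picks $(p,u,z)$, where $p$ has the same range as $s$ and $z\in\{0,1\}$, with features $(z(\psi(p,u)-p^2),\,2zp,\,z)$. Both feature maps vanish at zero. The Latin player minimizes, and the Greek player maximizes,
\[
U=z\bigl(\psi(p,u)-(s-p)^2\bigr).
\]
This game is compact and has rank $0$.

If $s$ is good, then $U\le0$ for every Greek choice, so $s$ and $z=0$ form a PNE. If no $s$ is good, every Greek best response to $s$ attains $U=1$ and has $p=s$. The Latin player then gains by changing $s$, so no PNE exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mne}: hardness]
\emph{Rank at most $1$.}
The Latin player picks $(p,u,z')$ with $z'\in\{0,1\}$. Its features are $(p^2-z,\,2p,\,z)$, where $z=z'\psi(p,u)$. The Greek player chooses $t\ge0$. The Latin cost is $(p-t)^2-z$ and the Greek cost is $-zt$. The bilinear terms add up to $-(2p+z)t$, so the rank is at most $1$.

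If $s$ is good, then $t=p=s$ and $z=0$ form a PNE. Conversely, in an MNE the Greek problem is bounded, so $\mathbb E\,z=0$. Some Latin best response therefore has $z=0$. Its $p$ is good, since otherwise changing $(u,z')$ would lower the cost by $1$.

\emph{Rank $0$.}
Fix a language in $\Delta^p_k$ and an input $I$. Apply Lemma~\ref{lem:oracle}, with $p$ empty, to the function that equals $0$ on accepted inputs and $1$ on the others. Write $z$ for $\mathrm{out}$. Build the Latin player by Lemma~\ref{lem:sim}, with $\phi=(\kappa,z)$ and $w\in[0,\infty)$. The Greek player chooses $t\ge0$. The Latin and Greek costs are
\[
e-\kappa+t(z-\nu)\qquad\text{and}\qquad -t(z-\nu),
\]
so the rank is $0$.

The variable $\nu$ is unbounded, while $e$, $\kappa$ and $z$ are bounded. Hence any MNE has $\mathbb E\,t=0$. By~\eqref{eq:BR}, the Latin best responses to $t=0$ have $e=0$, and so $\nu=0$, and they maximize $\kappa$. Their $z$ is thus the true answer. Against them, $t=0$ is optimal if and only if $z=0$. So an MNE exists if and only if $I$ is accepted.
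\end{proof}

\subsection{Computation of Equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:search}: hardness]
For rank $0$, take a problem in $\FD$ and apply Lemma~\ref{lem:oracle} to an algorithm for it. Let the Latin player pick $\beta$ with cost $-\kappa$, and let the Greek player be a compact dummy. Every Latin strategy in the support of an MNE reveals a solution.

Now take a problem in $\PPAD^{\Sigma^p_{k-1}}$, and let $\{0,\dots,N-1\}$ be the nodes of its digraph. We build a direction field on $\Omega=[0,N]^2$, and then a game whose equilibria lie next to the singularities of the field.

\emph{Step 1: a flow.}
Divide $\Omega$ into the squares $(a,b)=[a,a+1]\times[b,b+1]$. For each arc $a\to b$, send a unit of flow horizontally from square $(a,a)$ to square $(b,a)$, and then vertically to square $(b,b)$. Only the arc leaving $a$ moves horizontally in row $a$, and only the arc entering $b$ moves vertically in column $b$. So the flow across any side lies in $\{-1,0,1\}$ and can be computed in $\FD$. No flow crosses $\partial\Omega$.

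Call the square $(a,a)$ \emph{terminal} if $a$ is an end. The net outflow vanishes at every square except the terminal ones and $(0,0)$. At $(0,0)$, one unit leaves through the east side and nothing else moves.

\emph{Step 2: a phase.}
Consider a nonterminal square other than $(0,0)$. Assign integers to its corners so that, along each side traversed counterclockwise, the value drops by the flow leaving through that side. This is possible because the net outflow is zero, and the values are unique up to adding a common integer. For the square $(0,0)$, assign $0$ to the two northern corners, $1$ to the southeast corner and $\frac12$ to the origin. This obeys the same rule on its east and north sides.

Interpolate bilinearly in each square. On a shared side, both interpolants are linear, with integer endpoint values and the same increment. At a shared corner, all values are integers. The interpolants therefore agree modulo $1$. They define a continuous map $\theta$ from the union of the nonterminal squares to $\R/\Z$. Within each square, both partial derivatives are at most $1$ in absolute value. At rational points, $\theta$ can be computed in $\FD$.

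Let $\alpha(y)$ be the unit vector with angle $5\pi/4+2\pi\theta(y)$. We claim:
\begin{equation}\label{eq:boundary}
\text{on }\partial\Omega,\ \alpha\text{ makes an angle of at least }\pi/4\text{ with every outward normal.}
\end{equation}
On the west side of $\Omega$ we have $\theta\in[0,\frac12]$. So the angle lies in $[5\pi/4,9\pi/4]$, while the normal has angle $\pi$. On the south side $\theta\in[\frac12,1]$ modulo $1$. So the angle lies in $[\pi/4,5\pi/4]$, while the normal has angle $3\pi/2$. At the origin the angle is $\pi/4$, and the normals fill $[\pi,3\pi/2]$. On the other two sides and at the other three corners $\theta=0$. There the angle is $5\pi/4$, and no normal has its angle in $(\pi,3\pi/2)$. This proves~\eqref{eq:boundary}.

\emph{Step 3: the game.}
For $p\in\{0,\dots,64N\}^2$, define $f(I,p)$ as follows. If $p/64$ is at $\ell_\infty$-distance less than $\frac12$ from a terminal square, then $f$ reports the solution of $I$ obtained from that end, together with $\delta=0$. Otherwise $f$ reports a vector $\delta\in\{-1,0,1\}^2\setminus\{0\}$ within angle $\pi/8$ of $\alpha(p/64)$. Only a constant number of squares need inspection, so $f$ is in $\FD$. Apply Lemma~\ref{lem:oracle}, clipping binary strings to the range of $p$.

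The Latin player picks $(p,\beta)$, with features $(2^q\|p\|_2^2-\kappa,\ 2^{q+1}p,\ \delta)$, where $\delta$ is read from $\mathrm{out}$. The Greek player picks $y\in\{0,64N\}^2$, with features $y$. The Latin and Greek costs are
\[
2^q\|p-y\|_2^2-\kappa\qquad\text{and}\qquad-\delta^\top y .
\]
The game is compact. It has rank at most $2$, because $y$ has two coordinates.

\emph{Step 4: decoding.}
Take an MNE, and let $\bar y$ and $\bar\delta$ be the means of $y$ and $\delta$. Every $(p,\beta)$ in the Latin support maximizes $\kappa$ for its $p$, so its output is $f(I,p)$. Comparing with the grid point nearest to $\bar y$ gives $\|p-\bar y\|_2^2\le\frac12+1$, and hence $\|p-\bar y\|_1<2$.

Suppose that no point of the support reports a solution. Then each segment from $p/64$ to $\bar y/64$ avoids the terminal squares, and $\theta$ varies along it by at most $1/32$. So each $\delta$ in the support is within angle $\pi/8+\pi/16<\pi/4$ of $\alpha(\bar y/64)$. It follows that $\bar\delta$ is nonzero and makes an angle less than $\pi/4$ with $\alpha(\bar y/64)$.

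Greek optimality says that $\bar y/64$ maximizes $\bar\delta^\top y$ over $\Omega$. So $\bar\delta$ is an outward normal at $\bar y/64$, contradicting~\eqref{eq:boundary}. Thus some point of the support reports a solution. We recover it in polynomial time by computing $(p,\beta)$ and $\mathrm{out}$ from each listed value of $w$.
\end{proof}

\section{The Algorithms}\label{sec:alg}

We now prove the upper bounds. Let $L$ be the encoding length of the game. An object is \emph{short} if its encoding length is bounded by a polynomial in $L$.

\subsection{Polyhedral Tools}

A set in $\R^d$ has \emph{complexity} at most $\ell$ if it is a Boolean combination of linear inequalities of encoding length at most $\ell$. Their number is unrestricted. Such a set is a finite union of \emph{cells}: nonempty relatively open polyhedra, defined by equations and strict inequalities of length at most $\ell$. We use two facts.
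\begin{enumerate}[label=(F\arabic*)]
\item If the set is nonempty, it contains a rational point of length polynomial in $d$ and $\ell$.
\item Its coordinate projections have complexity polynomial in $d$ and $\ell$. Its closed convex hull is a polyhedron, with inequalities and generating points and rays of such length.
\end{enumerate}
Both follow from the polynomial equivalence of facet and vertex complexity~\cite[Theorem~10.2]{Schrijver}, applied to the closures of the cells. For (F1), take the barycenter of affinely independent short points that span the closure of a cell. For projections, use that linear maps commute with taking relative interiors.

\begin{lemma}\label{lem:structure}
The set $\F$ has complexity polynomial in $L$. Given a rational system of weak and strict linear inequalities, one can find a solution in $\F$, or report that there is none, in $\FD$.
\end{lemma}

\begin{proof}
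Fix a player. The set $E_k$ is a projection of the followers' KKT system, which is a Boolean combination of short inequalities. The set $E_l$ is obtained from $E_{l+1}\cap S_l$ by removing the projection onto $x$ of
\[
\{(x,x'):\ x'\in E_{l+1}\cap S_l,\ x'_{<l}=x_{<l},\ g_l^\top x'<g_l^\top x\}.
\]
Since $k$ is fixed, (F2) gives the first claim.

Testing a rational $x$ for membership in $E_k$ is a linear program in the multipliers. If a rational $x\in E_{l+1}\cap S_l$ is not in $E_l$, then (F1) provides a witness $x'$ of polynomial length. By induction, membership in $E_l$ can be decided in polynomial time with a $\Sigma^p_{k-l}$ oracle. By (F1) again, the existence of a solution in $\F$ is a $\Sigma^p_{k-1}$ question, and prefix search finds one.
\end{proof}

We also use two classical results.

\begin{theorem}[{\cite[Theorem~6.4.9 and Section~6.5]{GLS}}]\label{thm:GLS}
For a rational polyhedron with a known bound on the length of its defining inequalities, the following tasks are equivalent in oracle-polynomial time: separation, linear optimization, and finding a point that violates a given inequality. For a polytope, any of these oracles also yields an optimal vertex, vertices that span the affine hull, and a representation of a given rational point as a convex combination of affinely independent vertices.
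\end{theorem}

\begin{theorem}[{\cite{Papadimitriou}; \cite[Proposition~2.2]{EY}}]\label{thm:Brouwer}
Let $h$ map a rational box to itself with Lipschitz constant at most $2^\ell$, and let $\delta>0$ be rational. Finding $\mu$ with $\|h(\mu)-\mu\|_\infty\le\delta$ reduces to finding an end in a digraph of the kind in Definition~\ref{def:ppad}. The arcs at a node, and the point given by an end, are computed in time polynomial in $\ell$ and the lengths of $\delta$ and the box, with evaluations of $h$ as a subroutine.
\end{theorem}

Theorem~\ref{thm:Brouwer} is the usual reduction through Sperner's lemma, which accesses $h$ only to color grid points. By Lemma~\ref{lem:structure} and Theorem~\ref{thm:GLS}, separation and optimization over $K$ are in $\FD$.

\subsection{Short Equilibria}

\begin{lemma}\label{lem:short}
If a NASP has a PNE, it has a short one. If it has an MNE, it has a short one in which each player uses at most $d+1$ pure strategies.
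\end{lemma}

\begin{proof}
Let $x^*\in\conv\F$ satisfy~\eqref{eq:VI}. By Carath\'eodory's theorem, $x^*$ is a convex combination, with positive weights, of points in cells $Z_1,\dots,Z_s\subseteq\F$, where $s\le d+1$. For a PNE take $s=1$.

The point $x^*$ minimizes $G(x^*)^\top v$ over $K$. By duality and Carath\'eodory's theorem for cones, $G(x^*)$ is a nonnegative combination of at most $d$ vectors $a_h$. Here the $a_h^\top v\ge b_h$ are short inequalities, valid for $K$ and tight at $x^*$. So the following system in $(x,u,p,\mu)$ is feasible:
\begin{gather*}
x=\sum_{j=1}^su_j,\qquad\sum_{j=1}^sp_j=1,\qquad p_j>0,\qquad u_j/p_j\in Z_j,\\
G(x)=\sum_h\mu_ha_h,\qquad\mu\ge0,\qquad a_h^\top x=b_h .
\end{gather*}
Multiplying by $p_j$ turns $u_j/p_j\in Z_j$ into short linear equations and strict inequalities. The system has $O(d^2)$ variables, so by (F1) it has a short solution. The first line writes $x$ as a convex combination of the short points $u_j/p_j\in\F$. The second line implies~\eqref{eq:VI}.
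\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pne} and~\ref{thm:mne}: membership in $\Sigma^p_k$]
Guess a short profile as in Lemma~\ref{lem:short}, and let $x$ be its mean. Using $\Or$, check that its strategies are feasible and that no $v\in\F$ has $G(x)^\top v<G(x)^\top x$.
\end{proof}

\subsection{Existence at Rank Zero}

Example~\ref{ex:closure} shows that solving~\eqref{eq:VI} over $K$ is not enough. We repeatedly discard the parts of $\F$ that no equilibrium can use.

\begin{proof}[Proof of Theorem~\ref{thm:mne}: membership in $\Delta^p_k$]
At rank $0$ we have $G(x)^\top x=c^\top x$. So the solutions of~\eqref{eq:VI} in $K$ form the set
\[
X=\{x\in K:\ G(x)^\top v\ge c^\top x\text{ for all }v\in K\}.
\]
Using the short generators of $K$, we see that $X$ is a polyhedron with short inequalities. Lemma~\ref{lem:structure} provides separation over $X$. We must decide whether $X$ meets $\conv\F$. If $X=\emptyset$, the answer is no.

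Otherwise fix a decomposition of $\F$ into cells of polynomial complexity. We construct sets $\F=\F_0\supseteq\F_1\supseteq\cdots$. Each $\F_t$ is the intersection of $\F$ with $t$ known short hyperplanes, is a union of the fixed cells, and satisfies $X\cap\conv\F_t=X\cap\conv\F$.

If $\F_t=\emptyset$, answer no. Otherwise let $K_t=\cl\conv\F_t$, and consider the polytope
\[
N_t=\bigl\{(a,\eta)\in[-1,1]^{d+1}:\ a^\top v\ge\eta\text{ on }K_t,\ \ a^\top v\le\eta\text{ on }X\bigr\}.
\]
Because $\F_t$ consists of the original cells, $N_t$ has short inequalities, with a bound that does not depend on $t$. Separation over $N_t$ is in $\FD$, by Lemma~\ref{lem:structure} and Theorem~\ref{thm:GLS}. Compute vertices that span the affine hull of $N_t$. For each of them, test whether $a^\top v=\eta$ on all of $\F_t$.

Suppose that all pass the test. Then every hyperplane that separates $X$ from $K_t$ contains $K_t$. By~\cite[Theorem~20.2]{Rockafellar}, a nonempty polyhedron that misses the relative interior of a nonempty convex set is separated from it by a hyperplane that does not contain that set. Hence $X$ meets $\ri K_t\subseteq\conv\F_t$, and we answer yes.

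Otherwise take a vertex that fails, let $H=\{v:a^\top v=\eta\}$, and set $\F_{t+1}=\F_t\cap H$. Every point of $X\cap\conv\F_t$ lies in $H$. It is a convex combination of points of $\F_t$, all on one side of $H$, so it lies in $\conv\F_{t+1}$. Each cell of $\F_t$ is relatively open and lies on one side of $H$, so it is contained in $H$ or disjoint from it. The invariants are thus preserved. The dimension of $\F_t$ drops at each step, so the procedure stops after at most $d+1$ steps.
\end{proof}

\subsection{Computing Equilibria}

Let the game be compact. Then $K=\conv\F$ is a polytope, and its vertices are short and lie in $\F$. For $x\in K$ define the \emph{gap}
\[
\gamma(x)=\max_{v\in K}G(x)^\top(x-v)\ge0 .
\]

\begin{lemma}\label{lem:round}
There is a short $\varepsilon>0$, computable in polynomial time, such that any rational $x\in K$ with $\gamma(x)\le\varepsilon$ can be turned into an exact MNE in $\FD$.
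\end{lemma}

\begin{proof}
Let $\varepsilon=\zeta^2$, with $\zeta\le1/(d+1)$ to be chosen. By Theorem~\ref{thm:GLS}, write $x=\sum_jp_jv_j$ with at most $d+1$ vertices $v_j$ of $K$. The set $J=\{j:p_j\ge\zeta\}$ is nonempty. The gap is the $p$-average of the nonnegative numbers $\max_{v\in K}G(x)^\top(v_j-v)$. So these numbers are at most $\zeta$ for $j\in J$.

Consider the linear program that minimizes $\eta\ge0$ over probability vectors $q$ on $J$, subject to
\[
G\Bigl(\sum_{j\in J}q_jv_j\Bigr)^{\!\top}(v_h-v)\le\eta\qquad\text{for all }h\in J\text{ and all vertices }v\text{ of }K .
\]
Its inequalities are short, with a bound that depends on neither $x$ nor $\zeta$. Its optimal value is therefore either $0$ or at least $2^{-\ell}$, where $\ell$ is a fixed polynomial in $L$.

Let $D$ be a short upper bound on the diameter of $K$. Restricting $p$ to $J$ and normalizing moves $x$ by at most $(d+1)\zeta D$. So the optimal value is at most $\zeta+(d+1)\zeta\|C\|_2D^2$. Choose a short $\zeta$ that makes this less than $2^{-\ell}$. Then the optimal value is $0$.

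Lemma~\ref{lem:structure} separates over the constraints, so we can find an optimal $q$. The point $\sum_jq_jv_j$ satisfies~\eqref{eq:VI}, and the marginals of $q$ form an MNE.
\end{proof}

It remains to find a point of small gap. We reduce this task to a fixed-point problem whose dimension is the rank.

\begin{proof}[Proof of Theorem~\ref{thm:search}: membership]
Let $\rho$ be the rank, and take $\varepsilon$ from Lemma~\ref{lem:round}.

\emph{Step 1: convexification.}
Symmetric Gaussian elimination writes $x^\top Cx$ as a rational combination of squares of linearly independent rational forms $a_j^\top x$. By Sylvester's law of inertia, exactly $\rho$ coefficients are negative. Let the columns of $B\in\mathbb Q^{d\times\rho}$ be sufficiently large short multiples of the corresponding $a_j$. Then
\[
x^\top(C+BB^\top)x=\sum_j\tau_j(a_j^\top x)^2\qquad\text{with all }\tau_j\ge0 .
\]
Choose a short integer $M\ge1$ that bounds $|a_j^\top x|$, $\|B^\top x\|_\infty$ and $\|B^\top(x-v)\|_1$ for all $x,v\in K$. For $\mu\in\R^\rho$, set
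\[
\gamma_\mu(x)=\max_{v\in K}\bigl(G(x)+B(B^\top x-\mu)\bigr)^\top(x-v).
\]
This function equals $\sum_j\tau_j(a_j^\top x)^2$ plus a maximum of affine functions of $x$, so it is convex. Its minimum over $K$ is $0$, because a continuous variational inequality on a compact convex set has a solution. Moreover, for $x\in K$,
\begin{equation}\label{eq:lip}
\gamma_{B^\top x}(x)=\gamma(x),\qquad|\gamma_\mu(x)-\gamma_{\mu'}(x)|\le M\|\mu-\mu'\|_\infty .
\end{equation}

\emph{Step 2: the convex subproblem.}
Choose short negative powers of two, $\delta$ and $\delta'$, with $(1+2M)\delta\le\varepsilon$ and $\delta'^2\sum_j\tau_j\le\delta$. In $\gamma_\mu$, replace each square $t^2$ by
\[
\max\{2st-s^2:\ s\in\delta'\Z\cap[-M,M]\}.
\]
For $|t|\le M$ this lies in $[t^2-\delta'^2,t^2]$. Minimizing the resulting function over $K$ is a linear program. Its inequalities have polynomial length. They are separated by rounding $t$ and by optimizing and separating over $K$. Hence, for rational $\mu$, we can compute in $\FD$ a point $\xi(\mu)\in K$ with $\gamma_\mu(\xi(\mu))\le\delta$.

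\emph{Step 3: the fixed point.}
Take the Freudenthal triangulation of $[-M,M]^\rho$ with mesh $\delta$. Let $\hat\xi$ be the piecewise-linear interpolation of the values of $\xi$ at its vertices. The simplex containing a given point is found by sorting coordinates, so $\hat\xi$ can be evaluated in $\FD$. Convexity and~\eqref{eq:lip} give
\[
\gamma_\mu(\hat\xi(\mu))\le(1+M)\delta .
\]
The map $h(\mu)=B^\top\hat\xi(\mu)$ sends the box to itself, with Lipschitz constant at most $2M\rho/\delta$. If $\|h(\mu)-\mu\|_\infty\le\delta$, then~\eqref{eq:lip} gives $\gamma(\hat\xi(\mu))\le(1+2M)\delta\le\varepsilon$. Lemma~\ref{lem:round} then yields an exact MNE.

If $\rho=0$, there is no $\mu$ to find. If $\rho=1$, then $h(\mu)-\mu$ is nonnegative at $-M$ and nonpositive at $M$. Bisection finds adjacent grid points with the same property, and $h$ is affine between them, so we obtain a fixed point. In both cases the algorithm runs in $\FD$. For arbitrary $\rho$, Theorem~\ref{thm:Brouwer} places the problem in $\PPAD^{\Sigma^p_{k-1}}$.
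\end{proof}

The argument of Megiddo and Papadimitriou~\cite{MP} now shows that the hardness of existence is unlikely to carry over to computation.

\begin{corollary}
Computing an MNE of a compact NASP of depth $k$ is not $\Sigma^p_k$-hard under polynomial-time Turing reductions, unless $\Sigma^p_k=\Pi^p_k$.
\end{corollary}

\begin{proof}
Every compact game has a short MNE, which can be verified with $\Or$. An $\NP^{\Or}$ machine can therefore guess and verify the answers to all calls made by such a reduction. It can then accept the complement of a $\Sigma^p_k$-complete language.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We classified the existence of pure equilibria, the existence of mixed equilibria and the computation of mixed equilibria in NASPs, for every depth and every bound on the rank. For bilevel players, both existence problems are $\Sigma^p_2$-complete and computation is $\PPAD^{\NP}$-complete. Two leaders with one variable each already attain these complexities.

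Our results concern exact equilibria. Although all coefficients in the reductions lie in $\{-1,0,1\}$, the followers generate exponentially large numbers, so some incentives are tiny relative to the range of the costs. We do not determine the complexity of finding an approximate equilibrium with constant error when the costs are normalized.

\end{document}
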